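\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{open}{Open question}
\newtheorem*{trimtheorem}{Trimming theorem}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\newcommand{\Trim}{\textsc{Trim}}
\newcommand{\Coarse}{\textsc{Coarse}}

\title{Envy-Free Cake Cutting with Linearly Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval (``cake'') can always be divided without envy among $n$ agents using $n-1$ cuts, but for $n\geq 3$ no finite protocol finds such a division. The known bounded protocols for general $n$ find an envy-free division by cutting the cake into many more pieces. This paper shows that a constant-factor increase is enough. It presents a deterministic protocol that divides the entire cake, is exactly envy-free, asks a number of queries bounded by a function of $n$, and outputs a division with at most $30n$ cuts. The value measures may be arbitrary non-atomic measures. The main idea is to keep many draft divisions in parallel, one for each type of disagreement between the agents, and to spend new cuts in a draft only on disagreements of its own type.

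As applications, a cake made of $m$ islands can be divided without envy into at most $m+30n$ intervals, and a similar bound holds for dividing a rectilinear polygon into rectangles.
\end{abstract}

\section{Introduction}

Suppose that $n$ heirs must share a strip of coast. All of it must be allocated, and no heir may prefer the share of another. There is always such a division in which every heir gets a single plot \cite{Str80,Woo80}. However, once there are three heirs, a mediator who learns their values by asking questions cannot be sure to find it \cite{Str08}.

The mediator can instead use a \emph{bounded} protocol, in which the number of questions is at most a function of $n$ \cite{AM16,Aziz26}. These protocols work in rounds. Each round hands out some of the remaining land and adds new plots to the shares, so an heir may end up with a great many scattered plots.

Is this fragmentation the price of being able to find the division? Segal-Halevi \cite{SH21} asked whether, for $n\geq4$, a finite protocol can give every agent at most two intervals. This paper studies the corresponding question about the total number of intervals, under the stronger requirement that the protocol be bounded. Let $c(n)$ be the smallest number such that some deterministic bounded protocol always outputs a complete envy-free allocation with at most $c(n)$ cuts. Only the cuts of the final allocation are counted, and not the marks made while answering questions.

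Clearly $c(n)\geq n-1$ (\textbf{Section \ref{sec:lower}}). Cut-and-choose gives $c(2)=1$, and the Selfridge--Conway protocol gives $c(3)\leq5$. For general $n$, the recent polynomial-query protocol of Aziz \cite{Aziz26} implies a polynomial upper bound. The main result determines the order of growth.

\begin{maintheorem}\label{thm:main}
For every $n\geq1$: \quad $n-1\leq c(n)\leq 30n$.
\end{maintheorem}

In words: exact envy-freeness, with no waste and with a bounded number of queries, is compatible with a constant number of intervals per agent on average. No assumption is made on the value measures beyond non-atomicity.

The upper bound is proved constructively (\textbf{Section \ref{sec:algorithm}}). When the agents visibly disagree, a single round suffices to finish with half of them (sub.~\ref{sub:coarse}). The difficult case is when they almost agree (sub.~\ref{sub:fine}). Then envy can be reduced by sliding existing cuts, but each attempt may fail because of a new and much smaller disagreement. Exploiting such a disagreement costs new cuts, and there is no guarantee that the next disagreement will push in the same direction. We therefore classify the disagreements into finitely many \emph{colors}, and keep one draft allocation per color. We show that $2n-2$ disagreements of one color, at a constant cost each, split the agents into two groups that can be treated separately.

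The theorem applies to the multicakes and polygons of \cite{SH21} (\textbf{Section \ref{sec:apps}}).

\begin{corollary}\label{cor:apps}
(a) A protocol that is bounded in terms of $m$ and $n$ divides a cake made of $m$ islands, completely and without envy, into at most $m+30n$ intervals.

(b) A protocol that is bounded in terms of $T$ and $n$ divides a rectilinear polygon with $T$ reflex vertices, completely and without envy, into at most $T+1+30n$ rectangles.
\end{corollary}

The result has two limitations. Our bound on the number of queries is very large, and one step obtains it by compactness. Moreover, the number of intervals is controlled in total and not for each agent, so the two-interval question itself is not settled here. These issues are discussed in sub.~\ref{sub:open}.

\subsection{Related work}

Brams and Taylor \cite{BT95} gave the first finite envy-free protocol for any $n$, and Aziz and Mackenzie \cite{AM16} gave the first bounded one. Much of the subsequent work concerns the number of queries. Ye and Bai \cite{YB26} obtained a single-exponential bound, and Psomas \cite{Pso26} gave a short elementary protocol. Mackenzie and Suzuki \cite{MS26} obtained a polynomial expected bound, and Aziz \cite{Aziz26} a deterministic bound of $O(n^6\log n)$. His protocol may run up to $n^2$ repair rounds, each of which prepares new pieces for all bundles. We are not aware of an earlier bounded protocol for general $n$ with a linear or nearly linear number of cuts.

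Some works obtain few pieces by changing the problem. They allow moving knives \cite{BB04}, leave a part of the cake unallocated \cite{SHA16}, or tolerate a small envy \cite{BN22}. The present paper makes none of these relaxations.

Several of our ingredients come from these works.

(a) Recursing on a \emph{dominated group}, and exchanging small pieces in order to create one, are ideas from \cite{BT95,AM16}.

(b) The trimming subroutine was developed in \cite{AM16,DFHY18,Pso26,Aziz26}. Lemma \ref{lem:gap} is a variant of the argument used in \cite{Pso26,Aziz26} to show that trimming does not reach protected bundles.

(c) Assignments that are envy-free after payments maximize the sum of values \cite{HS19}, and cake can serve as approximate money for such payments \cite{MS26}. This is the idea behind Lemma \ref{lem:alive}.

What is new is the way in which the cuts are kept few: sliding old knives in parallel drafts, and the coloring argument that limits the number of exchanges.

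\section{Preliminaries}

The cake $C$ is an interval. Each agent $i\in[n]$ has a finite, non-negative, non-atomic measure $V_i$ on $C$. A \emph{piece} is a finite union of intervals; endpoints are ignored. An \emph{allocation} gives the agents pairwise-disjoint pieces $X_1,\dots,X_n$. The unallocated part is its \emph{residue}, and the allocation is \emph{complete} if the residue is empty. It is \emph{envy-free} if $V_i(X_i)\geq V_i(X_j)$ for all $i,j$. Its \emph{cuts} are the interior points of $C$ at which the owner changes, where the residue counts as an owner.

Protocols use the Robertson--Webb queries \cite{RW98}. An agent may be asked to \emph{evaluate} an interval, or to \emph{mark} the leftmost point $y\geq x$ such that $[x,y]$ has a given feasible value.

The intervals of a piece are taken in some order, from left to right unless stated otherwise. This defines the \emph{prefixes} and \emph{suffixes} of the piece, and allows us to treat it as a cake. A query on this cake is simulated by evaluating its intervals and asking for at most one mark.

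In an envy-free allocation with residue $R$, agent $i$ \emph{dominates} agent $j$ if $V_i(X_i)\geq V_i(X_j)+V_i(R)$. A nonempty proper subset of the agents is a \emph{dominated group} if each of its members is dominated by every non-member. If $n\geq2$ and there is no dominated group, then:
\begin{itemize}
\item every agent values $R$ positively, since an agent with $V_i(R)=0$ dominates all others;
\item the digraph with an arc $i\to j$ whenever $i$ does not dominate $j$ is strongly connected, since a source component would be a dominated group.
\end{itemize}

A piece $R$ is \emph{$\epsilon$-uniform} if all agents value it positively and every prefix $B$ satisfies
\[
\left|\frac{V_i(B)}{V_i(R)}-\frac{V_1(B)}{V_1(R)}\right|\leq\epsilon\qquad\text{for all } i.
\]

We use two known results. The first is that, for any $n$ non-atomic measures on an interval, there exists a complete envy-free allocation with at most $n-1$ cuts \cite{Str80,Woo80}. The second is the following; a proof is included in Appendix \ref{app:trim}.

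\begin{trimtheorem}
There is a bounded protocol \Trim{} that takes $n$ disjoint ordered pieces, removes a possibly empty prefix from each, and gives each agent a different remaining suffix, such that:

(a) No agent envies another.

(b) Every suffix can be reached from an untrimmed piece by a chain of suffixes, in which the holder of each suffix values the next one exactly as much as his/her own.
\end{trimtheorem}

By (b), some piece is untrimmed, so \Trim{} makes at most $n-1$ cuts.

\section{Lower Bound}\label{sec:lower}

The following observation shows that Theorem \ref{thm:main} and Corollary \ref{cor:apps}(a) are tight up to the coefficient of $n$.

\begin{lemma}\label{lem:lower}
For all $m,n\geq1$ there is a cake with $m$ islands in which every complete envy-free allocation consists of at least $m+n-1$ intervals.
\end{lemma}
\begin{proof}
Let all agents value the first island positively and the others at zero. Each agent must get a part of the first island, and each of the other $m-1$ islands must be given to someone.
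\end{proof}

For $n\geq3$, Stromquist's impossibility theorem \cite{Str08} improves the bound to $c(n)\geq n$.

\section{Algorithm}\label{sec:algorithm}

In \S\ref{sub:main} we reduce the division problem to that of finding a small dominated group. \S\ref{sub:coarse} handles agents who visibly disagree. \S\ref{sub:fine} presents the algorithm for agents who almost agree, and \S\ref{sub:analysis} analyzes it. The example in \S\ref{sub:example} may be read alongside the algorithm.

\subsection{Main loop}\label{sub:main}

\begin{problem}[Halving]\label{prob:halving}
\emph{Input:} $n\geq2$ agents and a cake that all of them value positively.
\emph{Output:} an envy-free allocation with at most $15n$ cuts, and a dominated group of at most $n/2$ agents.
\end{problem}

A complete envy-free allocation with at most $15n$ cuts is a solution, since any single agent then forms a dominated group.

\begin{lemma}\label{lem:reduction}
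If bounded protocols solve Problem \ref{prob:halving} for all $n$, then $c(n)\leq30n$ for all $n$.
\end{lemma}
\begin{proof}
If at most one participating agent values the cake positively, give it to that agent, or to an arbitrary participant if there is none. Otherwise, dismiss the participants who value it at zero and solve Problem \ref{prob:halving} for the rest. Then divide the residue recursively among the dominated group $G$.

Agents outside $G$ do not envy members of $G$, however the residue is divided. Members of $G$ only gain, and by additivity they do not envy each other. The number of cuts is at most $15(n+n/2+n/4+\cdots)\leq30n$. In particular, each recursive cake has a bounded number of intervals, so the number of queries is bounded.
\end{proof}

\subsection{Agents who visibly disagree}\label{sub:coarse}

We first show that, if the agents roughly agree on the values of the trimmed prefixes, then \Trim{} removes little more than the envy it has to repair.

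\begin{lemma}\label{lem:gap}
Suppose that \Trim{} removes prefixes $P_1,\dots,P_n$ from pieces $Y_1,\dots,Y_n$. Let $\epsilon,r_i>0$ and $p_j\geq0$, where $p_j=0$ whenever $P_j$ is empty. Suppose that for all $i,j$:

(i) $V_i(Y_j)\leq V_i(Y_i)+\epsilon r_i$;

(ii) $V_i(P_j)\geq(p_j-\epsilon)r_i$;

(iii) $V_i(P_j)\leq(p_j+\epsilon)r_i$, unless $p_j=\max_k p_k$.

\noindent Then $p_j\leq3n\epsilon$ for all $j$.
\end{lemma}
\begin{proof}
Suppose not. Some $p_j$ is zero, so the sorted list of the $p_j$ has a gap larger than $3\epsilon$. Let $H$ be the set of indices below the gap; it contains all untrimmed pieces. For $i\in H$ and $k\notin H$,
\[
V_i(Y_k\setminus P_k)\leq V_i(Y_i)+(2\epsilon-p_k)r_i<V_i(Y_i)-(p_i+\epsilon)r_i\leq V_i(Y_i\setminus P_i).
\]
By envy-freeness, the $|H|$ agents in $H$ hold exactly the suffixes indexed by $H$. Each of them strictly prefers his/her suffix to every suffix outside $H$. So no chain as in part (b) of the trimming theorem leaves $H$, a contradiction.
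\end{proof}

\begin{lemma}\label{lem:coarse}
For every $n$ and $\epsilon>0$ there is a bounded protocol \Coarse$(\epsilon)$ with the following guarantee. Given a piece $R$ that all $n$ agents value positively, it returns an envy-free allocation of a part of $R$, with at most $3n$ cuts, whose residue is worth at most $\epsilon V_i(R)$ to each agent $i$. In addition, it either returns a dominated group of at most $n/2$ agents, or correctly reports that $R$ is $\epsilon$-uniform.
\end{lemma}
\begin{proof}
Normalize $V_i(R)=1$. The protocol works in rounds $N=1,2,\dots$. In round $N$, each agent marks $R$ into $N$ equal parts, and all agents evaluate all cells of the resulting grid. If $1/N\leq\epsilon/2$ and the agents' values of every grid prefix differ by at most $\epsilon/2$, then $R$ is certified to be $\epsilon$-uniform.

A \emph{plan} consists of a partition of the agents into \emph{teams}, and a complete allocation of $R$ into ordered pieces using at most $3n$ grid points. For each plan, the protocol runs \Trim{} separately in each team and evaluates the outcome. It stops as soon as an outcome meets the guarantee. Each round takes a bounded number of queries, so it remains to show that some round $N(n,\epsilon)$ succeeds on all instances.

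Suppose that, for every $N$, round $N$ fails on some instance. In that instance, let $F^N_i(s)$ be the value to $i$ of a prefix whose average value over all agents is $s$. These functions are nondecreasing and $n$-Lipschitz on $[0,1]$, and $\sum_iF_i^N(s)=ns$. Along a subsequence they converge uniformly to functions $F_i$, which we regard as value measures. Let $f(z)=(F_1'(z),\dots,F_n'(z))$ at the points $z\in(0,1)$ where all the derivatives exist.

We choose teams $G_1,\dots,G_q$, distinct points $z_1,\dots,z_q$ and numbers $\ell_1,\dots,\ell_q>0$ such that
\begin{equation}\label{eq:teams}
f_i(z_t)>0\quad\text{and}\quad \ell_tf_i(z_t)>\ell_sf_i(z_s)\qquad\text{for all } i\in G_t \text{ and } s\neq t.
\end{equation}
There are three cases.
\begin{enumerate}
\item Some $f(z_1)$ has a zero coordinate. Let $G_1$ be the agents with $f_i(z_1)>0$. While agents remain, choose a point $z_t$ at which some of them have a positive derivative, and let $G_t$ consist of those agents. Put $\ell_t=\beta^t$ for a sufficiently small $\beta>0$. Here $q\geq2$.
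\item All vectors $f(z)$ are positive, and $f(z_1)\neq f(z_2)$ for some $z_1,z_2$. Both vectors sum to $n$, so the ratios $f_i(z_1)/f_i(z_2)$ are not all equal. Choose $\ell_2$ strictly between two consecutive distinct ratios, and let $\ell_1=1$. Let $G_1$ be the agents whose ratio exceeds $\ell_2$, and $G_2$ the others.
\item $f$ is constant. Then $F_i(s)=s$ for all $i$, so uniformity is certified for large $N$ in the subsequence. Take a single team, any $z_1$, and $\ell_1=1$.
\end{enumerate}

For a small $\delta>0$, give the members of each $G_t$ consecutive intervals of length $\ell_t\delta$, starting at $z_t$; call them \emph{spots}. Divide the rest of $[0,1]$ without envy, according to the $F_i$, using at most $n-1$ further cuts. Order each share so that its spot comes first.

By differentiability, every subinterval $I$ of a spot of team $t$ is worth $f_i(z_t)\operatorname{length}(I)\pm\theta\delta$ to agent $i$, where $0<\theta=\theta(\delta)\to0$ as $\delta\to0$. For fixed $\delta$ and large $N$ in the subsequence, rounding all cuts to the grid and replacing $F$ by $F^N$ changes the values of the shares and of the prefixes of the spots by $O(\theta\delta)$. Constants in this proof may depend on $F$, $z_t$ and $\ell_t$, but not on $\delta$ or $N$. The rounded allocation is a plan of round $N$.

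Consider the run of \Trim{} in team $t$. Apply Lemma \ref{lem:gap} with $r_i=f_i(z_t)\delta$, with tolerance $O(\theta)$, and with
\[
p_j=\min\bigl(\operatorname{length}(P_j)/\delta,\ \ell_t/2\bigr),
\]
where length is measured in the parameter $s$. It gives $p_j=O(\theta)$. So for small $\delta$, the minimum is attained by its first term, and the residue is worth $O(\theta\delta)$ to everyone.

There is no envy within a team. By \eqref{eq:teams}, each agent prefers his/her share to the share of every member of another team by $\Omega(\delta)$, and therefore dominates that member. If $q\geq2$, then the smallest team is a dominated group of at most $n/2$ agents. The number of cuts is at most $(n+q)+(n-1)+(n-q)<3n$. Hence round $N$ succeeds, a contradiction.
\end{proof}

As a first application, any dominated group can be turned into a small one.

\begin{lemma}\label{lem:flip}
Given an envy-free allocation with a dominated group $G$, a bounded protocol extends it, using at most $3n$ more cuts, to an envy-free allocation with a dominated group of at most $n/2$ agents.
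\end{lemma}
\begin{proof}
Assume $|G|>n/2$, and let $R$ be the residue. Run \Coarse$(1/(n+1))$ on $R$ among the members of $G$ who value $R$ positively, if there are any, and add the output to their shares. The allocation remains envy-free, because $G$ was dominated. Each of these agents gains at least $V_i(R)/(n+1)$, and values the new residue at most that much. The other members of $G$ value the new residue at zero. So the complement of $G$ is now a dominated group.
\end{proof}

\subsection{Agents who almost agree}\label{sub:fine}

We now solve Problem \ref{prob:halving}. Normalize $V_i(C)=1$, and define the \emph{size} of a piece as $|A|:=V_1(A)$.

Let $\gamma:=1/(20n^2)$. A \emph{color} is an $n\times n$ array whose entries are integer multiples of $\gamma$ in $[-1,1]$. The algorithm also uses a large constant $L$ and a small constant $\eta>0$. They depend only on $n$, and $\eta$ is chosen after $L$. From now on, $O(\cdot)$ hides constants that depend only on $n$; they do not depend on $L$, on $\eta$, on the valuations, or on the stage of the algorithm. In particular, there are $O(1)$ colors.

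\paragraph{Drafts.}
The algorithm keeps one \emph{draft} for each color. A draft is a partition $Z=(Z_1,\dots,Z_n)$ of $C$ into \emph{bundles}, which are not yet assigned to agents. It is described by $n-1$ \emph{knives} and by some \emph{loose} intervals. Each loose interval belongs to a specified bundle. The rest of the cake between knife $j-1$ and knife $j$ belongs to bundle $j$, where the ends of $C$ serve as knives $0$ and $n$. Moving an interval to a bundle makes it loose, and adds at most two cuts. Sliding the knives does not increase this count.

\paragraph{The unit.}
Each stage has a prefix $U$ of $C$, called the \emph{unit}, which is common to all drafts. Write $\rho_i:=V_i(U)$. An \emph{assignment} $\pi$ is a bijection from bundles to agents. It has \emph{envy at most $\kappa$} in $Z$ if
\[
V_{\pi(j)}(Z_k)-V_{\pi(j)}(Z_j)\leq\kappa\,\rho_{\pi(j)}\qquad\text{for all } j,k.
\]
A draft is \emph{$\kappa$-balanced} if it has such an assignment. An assignment is \emph{alive} in a draft at a given stage if its envy at the start of that stage is at most $L$. When all $\rho_i$ are positive, the \emph{welfare} of $\pi$ in $Z$ is
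\[
W(Z,\pi):=\sum_j V_{\pi(j)}(Z_j)/\rho_{\pi(j)}.
\]

\paragraph{Probes.}
To \emph{probe} a draft $Z$ with a possibly empty interval $A$, proceed as follows.
\begin{itemize}
\item Remove $U\cup A$ from the bundles and run \Trim{}. Denote the resulting suffixes by $X_j\subseteq Z_j$, and the residue by $R\supseteq U\cup A$.
\item If this allocation has a dominated group, apply Lemma \ref{lem:flip}, output the result and halt.
\item Otherwise, run \Coarse$(\eta)$ on $R$. If it returns a dominated group, add its allocation to $X$, output the result and halt.
\end{itemize}
If the algorithm does not halt, the probe \emph{passes}: $R$ is $\eta$-uniform, the allocation made by \Coarse{} is discarded, and the draft is unchanged.

\paragraph{Disputes.}
A \emph{dispute} consists of intervals $J,E_1,\dots,E_n$ of equal size such that:
\begin{itemize}
\item in every draft, each $E_j$ lies in bundle $j$, and $J$ lies in a single bundle, its \emph{host};
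\item $J$ is either one of $E_2,\dots,E_n$, or is disjoint from all the $E_j$;
\item the values to agent $i$ of all these intervals are within $\rho_i$ of $V_i(E_1)$;
\item $|V_i(J)-V_i(E_1)|=\rho_i>0$ for some agent $i$.
\end{itemize}
When all $\rho_i$ are positive, define vectors $a^1,\dots,a^n,b\in[-1,1]^n$ by
\[
a^j_i:=\frac{V_i(E_j)-V_i(E_1)}{\rho_i},\qquad b_i:=\frac{V_i(J)-V_i(E_1)}{\rho_i}.
\]
The color of the dispute is $(b,a^2,\dots,a^n)$, with the entries rounded down to multiples of $\gamma$. Note that $a^1=0$, that $b_1=0$, and that $|b_i|=1$ for some $i$.

\paragraph{Exchanges.}
Each draft undergoes at most $2n-2$ \emph{exchanges}. They take place at different stages, and each uses the dispute of its stage.
\begin{itemize}
\item The first $n-1$ exchanges are for $j=2,\dots,n$ in turn. They swap $E_1$ and $E_j$. This adds $a^j_{\pi(1)}-a^j_{\pi(j)}$ to the welfare of each $\pi$.
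\item The last $n-1$ exchanges build a spanning tree on the bundles, starting from the empty graph. Let $h$ be the host of $J$ in this draft. Choose a bundle $j$ that is not yet connected to $h$, and add the edge $hj$. Swap $E_1$ and $E_j$ (if $j\neq1$), and then swap $E_1$ and $J$. This adds
\[
\bigl(a^j_{\pi(1)}-a^j_{\pi(j)}\bigr)+\bigl(b_{\pi(j)}-b_{\pi(h)}\bigr)
\]
to the welfare of each $\pi$.
\end{itemize}
An exchange changes the value of each bundle to agent $i$ by $O(\rho_i)$. This holds even though the intervals moved may be much larger than the unit. A draft always has at most $(1+4+6)(n-1)=11(n-1)$ cuts.

\begin{algo}[Halving]\label{alg:halving}
Run \Coarse$(\eta)$ on $C$. If it returns a dominated group, output the result and halt. Otherwise $C$ is $\eta$-uniform. Let every draft be the partition of $C$ into $n$ intervals of equal size, and let $U$ be the shortest prefix of size $3\eta$. Then repeat the following \emph{stage}, omitting step 1 the first time.
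\begin{enumerate}
\item \emph{Exchange.} Probe some draft with $A=\emptyset$. Let $Z$ be the draft whose color is that of the current dispute. Perform the next exchange of $Z$, provided that it has had fewer than $2n-2$ exchanges and that the welfares of its alive assignments differ by at most $\gamma$.

\item \emph{Slide.} For each draft $Z$, probe $Z$ with $A=\emptyset$, obtaining $X$ and $R$. Form a new draft $Z'$ by sliding the knives of $Z$ so that
\[
|Z'_j|=|X_j|+|R|/n\qquad\text{for all } j.
\]
Let $Q$ be a prefix of $R$ of size $|R|/n$.

\item \emph{Compare.} For each draft and each $j$, make one list of the intervals of $Z'_j\setminus X_j$, and another list of the intervals of $X_j\setminus Z'_j$ and of $Q$. The two lists have the same total size. Split their intervals at the cuts of all the new drafts. Then split them further and match them into pairs $(I,I')$ of equal size, one from each list. An interval of size zero is paired with an empty interval.

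For each pair, choose intervals $E_1,\dots,E_n$ of size $|I|$, disjoint from $I\cup I'$, such that $E_j$ lies in bundle $j$ of every new draft. Take them empty if $|I|=0$. Call $I,I',E_1,\dots,E_n$ a \emph{family}. Probe one of the old drafts with each member of each family.

\item \emph{Rescale.} Let $w_i$ be the maximum of $|V_i(J)-V_i(E_1)|$ over all families and all their members $J$. If all $w_i$ are zero, output any new draft $Z'$, giving $Z_j'$ to the holder of $X_j$, and halt.

Otherwise, let the new unit $U'$ be the shortest prefix of $C$ with $V_i(U')\geq w_i$ for all $i$. Some agent $i$ has $V_i(U')=w_i>0$. The family and the member $J$ that attain this $w_i$ form the new dispute. Continue with the new drafts and the new unit.
\end{enumerate}
\end{algo}

\subsection{Analysis}\label{sub:analysis}

The first lemma says that a passing probe certifies that small pieces behave like money, at the exchange rates $\rho_1,\dots,\rho_n$.

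\begin{lemma}\label{lem:probe}
Suppose that $Z$ is $O(1)$-balanced, that $|A|=O(|U|)$, and that the probe of $Z$ with $A$ passes. If $\eta$ is small enough, then all $\rho_i$ are positive, $|R|=O(|U|)$, and every piece $B\subseteq R$ made of $O(1)$ intervals satisfies
\begin{equation}\label{eq:money}
V_i(B)/\rho_i=|B|/|U|\pm O(\eta)\qquad\text{for all } i.
\end{equation}
\end{lemma}
\begin{proof}
Let $r_i:=V_i(R)>0$ and $u:=|U|/|R|$. By uniformity, every such $B$ satisfies
\begin{equation}\label{eq:uniform}
V_i(B)/r_i=|B|/|R|\pm O(\eta).
\end{equation}
So $\rho_i$ and $V_i(A)$ are both $O(u+\eta)r_i$. Hence, after $U\cup A$ is removed, the bundles can be assigned so that the envy of each agent $i$ is $O(u+\eta)r_i$.

The trimmed prefixes $P_j$ lie in $R$ and are made of $O(1)$ intervals. Lemma \ref{lem:gap}, with $p_j=|P_j|/|R|$, gives $p_j=O(u+\eta)$. Since $R$ is the union of $U$, $A$ and the $P_j$, we get $1=O(u+\eta)$. For small $\eta$ this implies $u=\Omega(1)$, that is, $|R|=O(|U|)$. Now $\rho_i/r_i=u\pm O(\eta)>0$, and dividing \eqref{eq:uniform} by this quantity gives \eqref{eq:money}.
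\end{proof}

\begin{lemma}\label{lem:stage}
There is a constant $\kappa=O(1)$ such that, for small enough $\eta$, Algorithm \ref{alg:halving} is well-defined and has the following properties.

(a) At the start of each stage, all drafts are $\kappa$-balanced. If the algorithm halts in step 4, its output is envy-free.

(b) In each completed stage, every slide satisfies $|Z_j'|-|Z_j|=O(|U|)$ and
\[
\frac{V_i(Z_j')-V_i(Z_j)}{\rho_i}=\frac{|Z'_j|-|Z_j|}{|U|}\pm O(\eta).
\]

(c) In each completed stage, $V_i(U')=O(\eta)\rho_i$ for all $i$.
\end{lemma}
\begin{proof}
The two lists in step 3 can be matched greedily, so that each pair uses up an interval from one of them. The numbers of drafts and of cuts per draft are $O(1)$. So the number of pairs for any draft and bundle is at most some $K=O(1)$. Let $\kappa:=4K$. We proceed by induction on the stages.

Initially, every bundle is worth $1/n\pm2\eta$ to every agent, and $\rho_i\geq2\eta$. So the drafts are $2$-balanced.

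Consider a stage that starts with $\kappa$-balanced drafts. If the probe in step 1 passes, then all $\rho_i$ are positive by Lemma \ref{lem:probe}, so the color is defined. After step 1 all drafts are $O(1)$-balanced. In step 2, Lemma \ref{lem:probe} gives $|R|=O(|U|)$. So the size of each bundle has to change by $O(|U|)$, and each knife has to pass over non-loose cake of size $O(|U|)$. Consequently, all members of the families have size $O(|U|)$.

By (c) for the earlier stages, the sizes of the units decrease geometrically from $3\eta$. So all the cake that has ever been moved, by slides or exchanges in any draft, has total size $O(\eta)$. In particular, the slides are feasible. Moreover, the cake that belongs to bundle $j$ in all new drafts has size $1/n-O(\eta)$ and is made of $O(1)$ intervals. Therefore the intervals $E_j$ of step 3 exist.

If the probes in step 3 pass, then \eqref{eq:money} holds for every member of every family. It therefore holds for $Z_j'\setminus X_j$ and for $X_j\setminus Z'_j$. It also holds for $Z_j\setminus X_j$, which is contained in $R$. Adding these three estimates with the appropriate signs gives (b).

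The members of a family have equal sizes, so \eqref{eq:money} also gives $w_i=O(\eta)\rho_i$. Applying \eqref{eq:money} to the prefixes of $U$ shows that some prefix of size $O(\eta)|U|$ is worth at least $w_i$, and at most $O(\eta)\rho_i$, to every agent $i$. This prefix contains $U'$, which proves (c).

Finally, summing over the pairs gives
\[
\bigl|V_i(Z'_j)-V_i(X_j)-V_i(Q)\bigr|\leq 2Kw_i .
\]
The suffixes $X_j$ are allocated without envy, and $Q$ does not depend on $j$. So if $Z_j'$ is given to the holder of $X_j$, then the envy of agent $i$ is at most $4Kw_i\leq\kappa V_i(U')$. This proves (a) for the next stage, and the claim about halting in step 4.
\end{proof}

The next lemma shows that a difference in welfare cannot be repaired by sliding.

\begin{lemma}\label{lem:alive}
Let $L$ be large enough, and then $\eta$ small enough. Consider a completed stage, and let $Z$ be a draft as it is after step 1. If $\pi$ and $\sigma$ are alive in this draft at the next stage, then they were alive at the current stage, and
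\[
|W(Z,\pi)-W(Z,\sigma)|\leq\gamma,
\]
where welfare is measured with the current unit.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:stage}(c), $\pi$ and $\sigma$ have envy $O(L\eta)\leq1$ in $Z'$ with respect to the current unit. During the stage, the value of each bundle to agent $i$ changed by $O(\rho_i)$. So at the start of the stage their envy was $O(1)$, which is at most $L$ if $L$ is large enough.

Both $W(Z',\pi)$ and $W(Z',\sigma)$ are within $O(L\eta)$ of $\sum_i\max_k V_i(Z'_k)/\rho_i$. The changes $|Z_j'|-|Z_j|$ sum to zero, so by Lemma \ref{lem:stage}(b), the slide changes the welfare of every assignment by $O(\eta)$. Hence $|W(Z,\pi)-W(Z,\sigma)|=O(L\eta)$, which is at most $\gamma$ for small $\eta$.
\end{proof}

We now show that $2n-2$ exchanges of one color suffice.

\begin{lemma}\label{lem:separate}
If some draft starts a stage having had $2n-2$ exchanges, then the algorithm halts during that stage.
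\end{lemma}
\begin{proof}
Let $Z$ be this draft, and let $(\bar b,\bar a^2,\dots,\bar a^n)$ be its color. Put $\bar a^1=0$. Fix two assignments $\pi,\sigma$ that are alive in $Z$. By Lemma \ref{lem:alive}, they were alive at all earlier stages.

Consider any past exchange of $Z$. Just before it, the welfares of $\pi$ and $\sigma$ differed by at most $\gamma$, by the rule in step 1. Just after it, they differed by at most $\gamma$, by Lemma \ref{lem:alive}. So the amounts that the exchange added to the two welfares differ by at most $2\gamma$. Each entry of the dispute used is within $\gamma$ of the corresponding entry of the color. Define
\[
e_j:=\bigl(\bar a^j_{\pi(1)}-\bar a^j_{\pi(j)}\bigr)-\bigl(\bar a^j_{\sigma(1)}-\bar a^j_{\sigma(j)}\bigr),
\qquad
d_j:=\bar b_{\pi(j)}-\bar b_{\sigma(j)}.
\]
We have $e_1=0$, and the first $n-1$ exchanges give $|e_j|\leq6\gamma$ for the other $j$. The exchange that added the tree edge $hj$ gives $|e_j+d_j-d_h|\leq10\gamma$. Hence $|d_j-d_h|\leq16\gamma$ along every edge of a spanning tree. Since $\sum_jd_j=0$, we conclude that
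\begin{equation}\label{eq:close}
|\bar b_{\pi(j)}-\bar b_{\sigma(j)}|\leq16n\gamma\qquad\text{for all } j \text{ and all alive } \pi,\sigma.
\end{equation}

Suppose now that the probe of $Z$ in step 2 passes. Then the allocation $X$ has no dominated group, so its non-domination digraph is strongly connected. Let $\sigma$ assign each bundle $j$ to the holder of $X_j$. Any arc $i\to k$ lies on a directed cycle. Let $\pi$ be obtained from $\sigma$ by giving each agent on this cycle the bundle of the next agent.

In both assignments, the suffix corresponding to an agent's bundle is worth to him/her at least the value of the best suffix minus the value of $R$. Each bundle exceeds its suffix by a subset of $R$, and by Lemma \ref{lem:probe}, $R$ is worth $O(1)$ units to every agent. So both assignments have envy $O(1)$ in $Z$, and are alive if $L$ is large enough. Applying \eqref{eq:close} to the bundle $j$ with $\sigma(j)=k$ gives $|\bar b_i-\bar b_k|\leq16n\gamma$.

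By strong connectivity, any two entries of $\bar b$ differ by at most $16n^2\gamma=4/5$. But $\bar b$ is the rounding of a vector with one entry $0$ and another entry $\pm1$, so two of its entries differ by $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is the case $m=1$ of Lemma \ref{lem:lower}. By Lemma \ref{lem:reduction}, it remains to show that Algorithm \ref{alg:halving} is bounded and solves Problem \ref{prob:halving}.

In each completed stage after the first, the draft whose color is that of the dispute either undergoes an exchange or declines it. By Lemma \ref{lem:separate}, it can decline only because two alive assignments differ in welfare by more than $\gamma$. By Lemma \ref{lem:alive}, the set of alive assignments of a draft never grows, and in this case it strictly shrinks. So each color accounts for at most $n!+2n-2$ such stages, and the number of stages is bounded. Each stage uses a bounded number of queries and of calls to \Trim{} and \Coarse{}.

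If the algorithm halts before the first stage or in step 4, its output solves Problem \ref{prob:halving} with at most $3n$ or $11(n-1)$ cuts, respectively. If it halts in a probe, it outputs an envy-free allocation with a dominated group of at most $n/2$ agents. The cuts of this allocation are those of a single draft, at most three for $U$ and $A$, at most $n-1$ from \Trim{}, and at most $3n$ from Lemma \ref{lem:coarse} or Lemma \ref{lem:flip}. Their number is at most
\[
11(n-1)+3+(n-1)+3n\leq15n.\qedhere
\]
\end{proof}

\subsection{Example}\label{sub:example}

We illustrate the effect of the exchanges on one draft with $n=4$. For simplicity, suppose that all $24$ assignments are initially alive, and that only the exchanges create differences in welfare. Let the color be $b=(0,0,1,1)$ and $a^2=a^3=a^4=0$. That is, all agents value the $E_j$ equally, and agents 3 and 4 value $J$ one unit more. Suppose that the host of $J$ is always bundle 1.

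The first three exchanges change no values. The fourth, with $j=2$, adds $b_{\pi(2)}-b_{\pi(1)}$ to the welfare. The assignments that remain alive give bundle 2 to agent 3 or 4, and bundle 1 to agent 1 or 2.

Many stages may then pass, in which disputes of other colors are spent on other drafts. Our draft only slides its knives during these stages, so it gains no cuts. When its color returns, the unit is much smaller. The fifth exchange, with $j=3$, adds $b_{\pi(3)}-b_{\pi(1)}$ in the new unit. Now every surviving assignment gives bundles 2 and 3 to agents 3 and 4. The non-domination digraph can no longer be strongly connected, and a probe in the following stage halts.

\subsection{Open questions}\label{sub:open}

Theorem \ref{thm:main} implies that at least half of the agents receive $O(1)$ intervals each, with an absolute constant. A few agents may receive many more, since a small dominated group takes the entire residue.

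\begin{open}
Is there an absolute constant $k$ such that, for every $n$, a bounded protocol finds a complete envy-free allocation with at most $k$ intervals per agent? Can $k$ be $2$?
\end{open}

Our protocol uses exponentially many drafts, and Lemma \ref{lem:coarse} searches through a fine grid. The polynomial-query protocols use many more cuts.

\begin{open}
Can a protocol achieve $O(n)$ cuts and polynomially many queries simultaneously?
\end{open}

\section{Dividing a Multicake or a Rectilinear Polygon}\label{sec:apps}

In both applications, the cake can be arranged on a line. For polygons we assume, as in \cite{SH21}, that values are given by integrable densities, and that agents can evaluate and mark rectangles.

\begin{proof}[Proof of Corollary \ref{cor:apps}]
(a) Glue the islands into one interval and apply Theorem \ref{thm:main}. Each cut increases the number of intervals by at most one.

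(b) The polygon can be partitioned into at most $T+1$ rectangles \cite{Kei00}. Treat each of them as an island that is cut by vertical lines, and apply part (a).
\end{proof}

\appendix
\section{Proof of the trimming theorem}\label{app:trim}

For completeness we include a proof. The search over orders is due to Dehghani et al.\ \cite{DFHY18}, and the argument follows that of Psomas \cite{Pso26}. A polynomial-query implementation is given by Aziz \cite{Aziz26}.

A \emph{guess} is a matching of the agents to the pieces, together with an order of the agents. Renumber the agents and pieces according to this order. The \emph{candidate} of the guess is built for $s=1,\dots,n$: agent $s$ receives the longest suffix $X_s$ of piece $s$ that no earlier agent envies. If $X_s$ is not the whole piece, then by continuity some earlier agent values it exactly as much as his/her own suffix. So every candidate satisfies (b). The protocol computes all $(n!)^2$ candidates and returns one that is envy-free. We show that such a candidate exists.

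Fix $\delta>0$, and split the pieces into cells worth at most $\delta$ to every agent. Start with empty suffixes, assigned arbitrarily, and repeat the following steps. Rotate suffixes along cycles of strict envy until no such cycle remains. Then, if some suffix is unenvied and is not a whole piece, extend it by one cell.

Envy never exceeds $\delta$, and the process ends. At the end, the envy graph is acyclic, and every suffix that is not a whole piece is envied. Order the agents so that enviers precede those whom they envy. This defines a guess. Let $Y_1,\dots,Y_n$ be the final suffixes, and $X_1,\dots,X_n$ the candidate of this guess.

We claim that $X_s\subseteq Y_s$ for all $s$. This is clear if $Y_s$ is a whole piece. Otherwise, some $i<s$ envies $Y_s$, and by induction
\[
V_i(Y_s)>V_i(Y_i)\geq V_i(X_i)\geq V_i(X_s).
\]
Since $X_s$ and $Y_s$ are suffixes of the same piece, the claim follows.

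Let $\delta\to0$ along a sequence on which the guess is constant and the suffixes converge. The limit $Y^*$ is envy-free, and $X_s\subseteq Y_s^*$ for all $s$. If $X_i=Y_i^*$ for all $i<s$, then no earlier agent in the candidate envies $Y_s^*$, so $Y_s^*\subseteq X_s$ by the choice of $X_s$. By induction $X=Y^*$, so this candidate is envy-free. \qed

\end{document}
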